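\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\def\geq{\geqslant}
\def\leq{\leqslant}

\begin{document}

\title[Rational surface sections and adjoint systems]{On varieties with rational surface sections: a proof by lifting adjoint systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the classification, due to Morin and to Ciliberto--Fontanari, of the arbitrarily singular threefolds with rational hyperplane sections. No minimal model theory in dimension greater than two is used. We show instead, by Kawamata--Viehweg vanishing, that all the successive adjoint systems of a very general surface section lift to the variety, unless the variety is a scroll. The classification is then read off the surface. The argument works in any dimension $n\geq 3$, and also shows that a variety whose general surface section $F$ has negative Kodaira dimension is birational to $F\times\p^{n-2}$ or is a cubic hypersurface.
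\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\p^r$ be an irreducible, non--degenerate, linearly normal complex projective variety of dimension $n\geq3$, with $r\geq n+1$ and with arbitrary singularities. The problem considered here is to describe $V$ when its general surface section is rational or, more generally, has negative Kodaira dimension.

Fano \cite{Fa} stated that a threefold with rational hyperplane sections is rational or is a cubic, and Morin \cite{Mo} gave a projective classification. As explained in \cite{CiFo}, both rely on a false vanishing statement for the multiples of an adjoint divisor. Campana and Flenner \cite{CF} settled the birational question with Mori theory, and Mella \cite[Thm.~5.3]{Me} described the Mori fibre spaces that arise by means of his $\sharp$--minimal model program. Building on \cite{CF}, Ciliberto and Fontanari established Morin's list. Our purpose is to give a simpler proof of their result \cite[Thm.~1.1]{CiFo}, which we state with the original numbering of the cases. We write $S_{1,3}\subset\p^5$ for the quartic rational normal scroll with a line directrix.

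\begin{theorem}\label{thm:main1} Assume that $n=3$ and that the general hyperplane section of $V$ is rational. Then $V$ is a member, or an internal projection of a member, of the following list:
\begin{enumerate}
\item[(i)] the threefolds of minimal degree: quadrics of $\p^4$, rational normal scrolls, and the cone in $\p^6$ over the Veronese surface;
\item[(ii)] the threefolds swept out by a rational pencil of Veronese surfaces, or of external projections of Veronese surfaces;
\item[(iii)] the threefolds swept out by a rational pencil of quadric surfaces, the general one being smooth;
\item[(iv)] the scrolls in lines over a rational surface;
\item[(v)] the threefolds of degree $d$ in $\p^{d+1}$, $3\leq d\leq 8$, with curve sections of genus $1$, which are cones or have at most double points. The smooth ones are: {\rm (v1)} cubics; {\rm (v2)} complete intersections of two quadrics; {\rm (v3)} sections of $\mathbb G(1,4)\subset\p^9$ by a $\p^6$; {\rm (v4)} $\p^1\times\p^1\times\p^1\subset\p^7$; {\rm (v5)} hyperplane sections of $\p^2\times\p^2\subset\p^8$; {\rm (v6)} the image of $\p^3$ by the quadrics through a point; {\rm (v7)} the $2$--Veronese image of $\p^3$;
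\item[(vi)] the $3$--Veronese image of $\p^3$, in $\p^{19}$;
\item[(vii)] the $2$--Veronese images of quadrics of $\p^4$, in $\p^{13}$;
\item[(viii)] the $2$--Veronese image of the cone over the Veronese surface, of degree $32$ in $\p^{21}$;
\item[(ix)] the sections, of degree $8$ in $\p^7$, of the cone with vertex a line $\ell$ over the Veronese surface by a quadric that does not contain $\ell$;
\item[(x)] the image, of degree $36$ in $\p^{22}$, of the cone in $\p^6$ over $S_{1,3}$ by the cubics through three of its generating planes;
\item[(xi)] the residual intersections, of degree $9$ in $\p^7$, of the cone with vertex a line over $S_{1,3}$ with a cubic through three of its generating $3$--spaces.
\end{enumerate}
Moreover $V$ is rational, unless it is a smooth cubic, which is unirational and not rational.
\end{theorem}

The proof in \cite{CiFo} needs the existence and termination of threefold flips, the study in \cite{CF} of the extremal contractions and of the $\Q$--Fano threefolds that occur, and a separate geometric discussion of six numerical cases. We use none of these. We work on an arbitrary desingularization $X$ of $V$, and prove directly the completeness of the adjoint systems which the false vanishing would have given. Let $L$ be the pull--back to $X$ of the hyperplane class, and put
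$$D=K_X+(n-2)L .$$
By a \emph{scroll} we mean a scroll in linear spaces of dimension $n-2$ over a surface (see \S\ref{sec:basic}). The next statement needs no hypothesis on the Kodaira dimension.

\begin{theorem}[The Lifting Theorem]\label{thm:lift} Let $F\subset X$ be the preimage of a very general surface section of $V$. If $V$ is not a scroll, then the restriction map
$$H^0(X,aL+mD)\longrightarrow H^0(F,aL+mK_F)$$
is surjective for all integers $a,m\geq1$.
\end{theorem}

Adjunction on a ruled surface ends with a pencil of rational curves or with a weak del Pezzo surface. By Theorem \ref{thm:lift}, in the former case the pencil extends to $X$, and in the latter the equations of the surface do. The list follows by looking at the degrees of these equations. It turns out that items (ix) and (xi) could be omitted from it (Remark \ref{rem:ixxi}).

The argument is no longer for arbitrary $n$ than for $n=3$. So we obtain at the same time the classification \cite[Thm.~1.4]{CiFo} of the irrational case, and the birational statement in all dimensions (compare \cite[Thms.~1.3 and 1.5]{CiFo}).

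\begin{theorem}\label{thm:main2} Assume that the general surface section $F$ of $V$ has negative Kodaira dimension. Then $V$ is birational to $F\times\p^{n-2}$, except possibly when $V$ is a smooth cubic hypersurface of dimension at least $3$ or a cone over one.

If $F$ is not rational, then $V$ is a scroll over a surface birational to $F$, or is swept out by an irrational pencil. The general member of this pencil is a linear space, a quadric of rank at least $4$, or a Veronese surface (a cone over it if $n\geq 4$), possibly externally projected.
\end{theorem}

The technique behind Theorem \ref{thm:lift} is that of Siu's theorem on invariance of plurigenera \cite{Siu}, made algebraic by Kawamata \cite{Ka}; the induction is arranged as in P\u aun's proof \cite{Pa}. Related extension theorems are in \cite{HM, Ta, EP}. The point we add is that the bigness which this technique requires at each step can fail, in our situation, only for scrolls. The treatment of the surface in \S\ref{ssec:adj} is classical adjunction in the form used by Reid \cite{Re}. Lifting equations from a hyperplane section goes back to Mori \cite{Mori}, and the weighted hypersurfaces of \S\ref{ssec:hyp} appear, as $\Q$--Fano varieties, in \cite{CF} and \cite{Sa}. For item (v) we quote, as \cite{CiFo} does, the classification of smooth del Pezzo varieties and the theorem of Clemens and Griffiths.

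Conventions are fixed in \S\ref{sec:basic}, and Theorem \ref{thm:lift} is proved in \S\ref{sec:lift}. The two outcomes of adjunction are treated in \S\S\ref{sec:first} and \ref{sec:dp}, and the results are put together in \S\ref{sec:end}.

\section{Basic definitions}\label{sec:basic}

\subsection{Projections and scrolls} As in \cite[\S2]{CiFo}, linear normality means that the hyperplanes cut out a complete linear system on a desingularization of $V$. An \emph{internal projection} is a composition of birational projections, each from a point, smooth or not, of the variety being projected. Singular centres must be allowed for Theorem \ref{thm:main1} to hold (Remark \ref{rem:sing}).

\begin{lemma}\label{lem:proj} If $V$ is the birational image of a non--degenerate variety $W$ under a linear projection, then $V$ is $W$ or an internal projection of $W$.
\end{lemma}

\begin{proof} If the centre is non--empty, it meets $W$. Otherwise the hyperplane sections of $W$ would give a subsystem of $|L|$ of dimension greater than $r$ on a common desingularization. Project $W$ from one of its points in the centre, and use induction on the dimension of the centre.
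\end{proof}

We call $V$ a \emph{scroll} if there is a dominant rational map from $V$ to a surface $T$ whose general fibre has as closure a linear space of dimension $n-2$. Resolving the induced map from $T$ to the Grassmannian, we then see that $V$ is the birational image of the projectivization of a vector bundle on a smooth surface, with fibres mapped linearly. A general surface section $F$ meets the general fibre in one point. So $T$ is birational to $F$, and $V$ is birational to $F\times\p^{n-2}$. A cone over a surface is a scroll, and so is a birational linear projection of a scroll.

Recall from \cite{EH} that a non--degenerate irreducible variety satisfies $\deg\geq\codim+1$. If equality holds the variety is of \emph{minimal degree}: it is a linear space, a quadric, the Veronese surface or a cone over it, or a (possibly singular) rational normal scroll. All of these are rational.

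\subsection{The choice of the surface section}\label{ssec:choice} Pull--backs and restrictions of $L$ are still denoted by $L$. Fix a very ample divisor $H_0$ on $X$, and let $\mathcal G$ be the countable group of divisor classes generated by $L$, $D$ and $H_0$. For each $G\in\mathcal G$ with $|G|\neq\emptyset$, fix a log resolution
\begin{equation}\label{eq:res}
\mu:Y\longrightarrow X,\qquad \mu^*|G|=|G'|+E,
\end{equation}
where $|G'|$ is base point free and $E$ has simple normal crossing support.

Now choose very general linear forms $t_3,\dots,t_n$ on $\p^r$, and put
$$X_n=X,\qquad X_{i-1}=X_i\cap\{t_i=0\},\qquad F=X_2 .$$
By Bertini's theorem the following holds for all the resolutions \eqref{eq:res} at once. The schemes $X_i$ and $Y_i=\mu^{-1}(X_i)$ are smooth and irreducible of dimension $i$. Moreover $Y_i$ is transverse to all strata of the support of $E$, and meets the open set $Y^\circ$ on which $Y\to V$ is an isomorphism. By adjunction, $D|_F=K_F$ and $K_{Y/X}|_{Y_2}=K_{Y_2/F}$. Note that $L$ is nef and big on every subvariety of $Y$ that meets $Y^\circ$.

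\section{The lifting theorem}\label{sec:lift}

In this section we assume that $V$ is not a scroll.

\subsection{Preliminary results} We use the Kawamata--Viehweg theorem in the following form \cite[Thm.~2.64]{KM}. Let $M'$ be a divisor on a smooth projective variety $Y$. If $M'$ is numerically equivalent to the sum of a nef and big $\Q$--divisor and of a simple normal crossing $\Q$--divisor with coefficients in $[0,1)$, then $H^j(Y,K_Y+M')=0$ for $j>0$.

An effective $\Q$--divisor $\Delta$ on $F$ is \emph{klt} if $\lfloor\nu^*\Delta\rfloor\leq K_{F'/F}$ for every birational morphism $\nu:F'\to F$ from a smooth projective surface. This can be checked on a single log resolution \cite[\S2.3]{KM}, so all sufficiently small multiples of a given effective divisor are klt.

\begin{lemma}\label{lem:step} Let $G\in\mathcal G$, and suppose that the system cut out by $|G|$ on $F$ contains $B+|C|$, with $B$ effective and $C$ very ample. Let $M$ be a divisor on $X$ and $c>0$ a rational number such that $M-D-cG$ is nef. Let $\Sigma$ be a member of $|\O_F(M)|$ such that $cB\leq\Sigma+\Delta$, with $\Delta$ klt. Then $\Sigma$ is cut out by a member of $|M|$.
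\end{lemma}

\begin{proof} Take the resolution \eqref{eq:res}, and let $\varphi:Y\to T$ be the morphism onto its image defined by $|G'|$. By hypothesis $\varphi$ maps $Y_2$ birationally onto a surface.

We claim that $\dim T\geq3$. If not, $Y_2\to T$ is birational, so a general fibre $Z$ of $\varphi$ satisfies
$$L^{n-2}\cdot Z=Y_2\cdot Z=1 .$$
Every component of $Z$ meets $Y^\circ$. Hence $Z$ is irreducible and its image in $V$ is a linear space. So $V$ is a scroll, a contradiction. It follows that three general members of $|G'|$ have a non--empty intersection of dimension $n-3$, whose components meet $Y^\circ$. Therefore $G'^3\cdot L^{n-3}>0$, that is, $G'$ is big on $Y_3$.

Put
$$M'=\mu^*(M-D)-\lfloor cE\rfloor\equiv\mu^*(M-D-cG)+cG'+\{cE\}.$$
The divisor $(i-3)L+cG'$ is nef and big on $Y_i$ for all $i\geq3$, so $H^1(Y_i,K_{Y_i}+(i-3)L+M')=0$. Thus the restriction maps
$$H^0(Y_i,K_{Y_i}+(i-2)L+M')\longrightarrow H^0(Y_{i-1},K_{Y_{i-1}}+(i-3)L+M')$$
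are surjective. Composing them, we see that every section over $Y_2$ of
$$K_Y+(n-2)L+M'=\mu^*M+K_{Y/X}-\lfloor cE\rfloor$$
extends to $Y$. Since $H^0(Y,\mu^*M+K_{Y/X})=H^0(X,M)$, it only remains to check that $\lfloor cE\rfloor|_{Y_2}\leq\mu^*\Sigma+K_{Y_2/F}$. As $|C|$ is base point free, we have $E|_{Y_2}\leq\mu^*B$, and so
$$\lfloor cE\rfloor|_{Y_2}\leq\lfloor c\mu^*B\rfloor\leq\mu^*\Sigma+\lfloor\mu^*\Delta\rfloor\leq\mu^*\Sigma+K_{Y_2/F}.\qedhere$$
\end{proof}

\subsection{Proof of the lifting theorem}

\begin{proof}[Proof of Theorem \ref{thm:lift}] For $m=1$ the assertion follows from the vanishing of $H^1(X_i,K_{X_i}+(a+i-3)L)$ for $i\geq 3$. Let $m\geq2$, put $M=aL+mD$, and let $\Sigma\in|\O_F(M)|$. Choose a multiple $H$ of $H_0$ such that $H+pD$ is very ample for $0\leq p<m$ and $H^0(X,H)\to H^0(F,H)$ is surjective. For $j=km+p$, with $k\geq0$ and $0\leq p<m$, put
$$G_j=kM+pD+H .$$
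We claim that
\begin{equation}\label{eq:tower}
\text{the system cut out by $|G_j|$ on $F$ contains } k\Sigma+|\O_F(H+pD)| .
\end{equation}
This holds for $j=0$. Assume it for $j$. The divisor $G_{j+1}-D-G_j$ is $0$ or $aL$, so it is nef. By Lemma \ref{lem:step}, with $c=1$, $B=k\Sigma$ and $\Delta=0$, every member of $|\O_F(G_{j+1})|$ that contains $k\Sigma$ is cut out by a member of $|G_{j+1}|$. This gives \eqref{eq:tower} for $j+1$.

Since $L$ is big, $|bL-H|\neq\emptyset$ for some $b>0$. By the choice of $F$, some member of this system does not contain $F$; let $B_0$ be the divisor it cuts out on $F$. Put
$$G=kM+bL,\qquad B=k\Sigma+B_0,\qquad c=\frac{m-1}{mk}.$$
By \eqref{eq:tower} for $j=km$, the system cut out by $|G|$ on $F$ contains $B+|\O_F(H)|$. Moreover
$$M-D-cG=\Big(\frac am-cb\Big)L\qquad\text{and}\qquad cB\leq\Sigma+cB_0 .$$
For $k\gg0$ the first divisor is nef and $cB_0$ is klt. So Lemma \ref{lem:step} applies to $\Sigma$.
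\end{proof}

\begin{remark} Scrolls have to be excluded. For $X=\p^1\times\p^2$ and $L=\O(1,3)$, the surface $F$ is a plane blown up at nine points. The class $L+2D=\O(-1,3)$ has no sections on $X$, but it restricts to the sum of the nine exceptional curves.
\end{remark}

\section{First steps in the proofs}\label{sec:first}

In this section and in the next one, $F$ has negative Kodaira dimension and $V$ is not a scroll.

\subsection{Adjunction on the surface}\label{ssec:adj} Since $L$ is big and $F$ is ruled, there is a largest real number $\lambda>0$ such that
$$\Theta=L+\lambda K_F$$
is pseudoeffective on $F$. By maximality, $\Theta$ is not big.

\begin{lemma}\label{lem:surf} The number $\lambda$ is rational. There is a birational morphism $\pi:F\to S$ to a smooth surface such that, if $L_S=\pi_*L$ and $\Theta_S=L_S+\lambda K_S$, then $\Theta=\pi^*\Theta_S+\Xi$, where $\Xi$ is effective and its support is the whole exceptional locus of $\pi$. Moreover one of the following holds:
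\begin{enumerate}
\item (fibred case) a positive multiple of $\Theta_S$ is the pull--back of an ample divisor by a morphism $S\to\Gamma$ to a smooth curve, with general fibre $\p^1$;
\item (del Pezzo case) $\Theta_S\sim_\Q0$, and $-K_S$ is nef and big.
\end{enumerate}
\end{lemma}

\begin{proof} Suppose that $\Theta\cdot C<0$ for an irreducible curve $C$. Then $C^2<0$ because $\Theta$ is pseudoeffective, and $K_F\cdot C<0$ because $L$ is nef. So $C$ is a $(-1)$--curve, and we contract it. The image of $L$ is nef and big, and $\Theta$ is the pull--back of its image plus a positive multiple of $C$. Repeating this, we reach $S$ with $\Theta_S$ nef and not big.

Then $\lambda$ is the largest $x$ for which $L_S+xK_S$ is nef. By the rationality and base point free theorems \cite[Thms.~3.5 and 3.3]{KM} for the smooth surface $S$, the number $\lambda$ is rational and a multiple of $\Theta_S$ is base point free. A large multiple defines a morphism with connected fibres onto a smooth curve or a point. In the first case a general fibre $C$ has $K_S\cdot C=-L_S\cdot C/\lambda<0$, so $C\cong\p^1$. In the second, $-K_S\sim_\Q L_S/\lambda$.
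\end{proof}

\subsection{The fibred case}

\begin{proposition}\label{prop:fib} In the fibred case $V$ is swept out by a pencil parametrized by $\Gamma$. Its general member is a linear space, a quadric of rank at least $4$, or a Veronese surface (a cone over it if $n\geq4$), possibly externally projected. Moreover $V$ is birational to $F\times\p^{n-2}$.
\end{proposition}

\begin{proof} Let $G$ be a multiple of $L+\lambda D$ such that $|\O_F(G)|$ defines the map $F\to\Gamma$. For all $j\geq1$ the map $H^0(X,jG)\to H^0(F,jG)$ is surjective by Theorem \ref{thm:lift}. It is also injective. Indeed, take a non--zero section vanishing on $F$, divide it by the highest possible power of $t_n$, restrict it to $X_{n-1}$, and so on. We obtain a non--zero section of $jG-bL$ on $F$ with $b\geq1$, which is impossible because $\Theta$ is not big.

Thus the sections of $G$ satisfy the same homogeneous equations as their restrictions to $F$. On the resolution \eqref{eq:res} they therefore define a morphism $Y\to\Gamma$ extending $Y_2\to\Gamma$. Let $Z$ be a general fibre and $Z_i=Z\cap Y_i$. The $Z_i$ are smooth, $L$ is nef and big on each of their components, and $Z_2\cong\p^1$. So they are all connected. For $i\geq3$ we have $H^1(Z_i,-L)=0$ by Kawamata--Viehweg, whence $H^1(Z_i,\O_{Z_i})=0$ by induction on $i$. It follows that
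$$h^0(Z,L)=h^0(Z_2,L)+n-2=L^{n-1}\cdot Z+n-1 .$$
Hence $|\O_Z(L)|$ maps $Z$ birationally onto a variety $Z'$ of minimal degree. The image of $Z$ in $V$ is $Z'$ or a birational external projection of it, and the latter is impossible if $\deg Z'\leq2$.

If $Z'$ were a quadric of rank $3$ or a rational normal scroll of degree at least $3$, it would contain a unique pencil of linear spaces of dimension $n-2$. Sending a general point of $V$ to the space through it would exhibit $V$ as a scroll. This proves the first assertion.

Finally, the image by $|L|$ of the generic fibre of $Y\to\Gamma$ is a linear space or a cone, possibly with empty vertex, over a smooth quadric or over a Severi--Brauer surface. By Tsen's theorem it is rational over $\C(\Gamma)$. So $V$ is birational to $\Gamma\times\p^{n-1}$, and $F$ is birational to $\Gamma\times\p^1$.
\end{proof}

\section{The del Pezzo case}\label{sec:dp}

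\subsection{General facts} Here $S$ is a weak del Pezzo surface. So it is rational, ${\rm Pic}(S)$ has no torsion, and $d=K_S^2$ satisfies $1\leq d\leq9$. Write $\lambda=q/s$ with $q,s$ coprime positive integers, and choose integers $\alpha,\beta$ with $\alpha q-\beta s=1$. From $sL_S+qK_S\sim0$ we get
$$L_S\sim qh,\qquad -K_S\sim sh,\qquad\text{where } h=\alpha L_S+\beta K_S .$$
Put $\bar R=\bigoplus_kH^0(S,kh)$ and $\bar S=\Proj\bar R$. If $s\geq2$, then $S$ has no $(-1)$--curves, so it is $\p^2$, $\mathbb F_0$ or $\mathbb F_2$, and $\bar R$ is the coordinate ring of a plane or of a quadric. If $s=1$, then $\bar R$ is the anticanonical ring, whose structure is classical \cite[\S4]{HW}. In all cases $\bar R$ is the quotient of a weighted polynomial ring $P$ by equations of a single degree $e$, as follows.
$$
\begin{array}{l|c|c|l}
 & \text{weights of }P & e & \bar S\\ \hline
s=1,\ d=1 & 1,1,2,3 & 6 & \text{a hypersurface}\\
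s=1,\ d=2 & 1,1,1,2 & 4 & \text{a hypersurface}\\
s=1,\ d=3 & 1,1,1,1 & 3 & \text{a hypersurface}\\
s=1,\ d\geq4 & 1,\dots,1 & 2 & \text{a surface of degree $d$ in $\p^d$}\\
s\geq2 & 1,\dots,1 & 2 & \text{a quadric, or a plane (no equation)}
\end{array}
$$
In the first two rows the last variable has weight $e/2$, and its square occurs in the equation. Forms of lower degree therefore factor through a double cover. Since $|L|$ is birational on $F$, so is $|qh|$ on $S$, and hence
\begin{equation}\label{eq:q}
2q\geq e\qquad\text{if $e=4$ or $e=6$.}
\end{equation}

\begin{proposition}\label{prop:ring} There is a graded domain $R=P[t_3,\dots,t_n]/I$, with the $t_i$ of weight $q$, such that:
\begin{enumerate}
\item $I$ is generated by forms of degree $e$ which reduce modulo $t_3,\dots,t_n$ to the equations of $\bar S$, and $t_n,\dots,t_3$ is a regular sequence in $R$;
\item $R_q$ maps $\Proj R$ birationally onto a variety $W$, of which $V$ is a birational linear projection;
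\item $R$ is not a polynomial ring in $t_3,\dots,t_n$ over a graded subring. So some $t_i$ occurs in the equations, and in particular $q\leq e$.
\end{enumerate}
\end{proposition}

\begin{proof} By Theorem \ref{thm:lift} there is a divisor $N\in|sL+qD|$ which cuts out $s\Xi$ on $F$. Let $U$ be the complement of its support, and put $A=\alpha L+\beta D$. On $U$ we have $L\sim qA$. Define
$$R^{(i)}=\bigoplus_{k\in\mathbb Z}H^0(U\cap X_i,kA),\qquad R=R^{(n)} .$$
These are domains, and $H^0(X,L)\subseteq R_q$. In particular $t_i\in R_q$, and the kernel of $R^{(i)}\to R^{(i-1)}$ is $t_iR^{(i)}$. Since $\pi$ identifies $U\cap F$ with the complement of a finite subset of $S$, we have $R^{(2)}=\bar R$.

The map $R\to\bar R$ is surjective. Indeed, a section of $kA$ on $U\cap F$ extends, for $j\gg0$, to a section on $F$ of
$$kA+jN\sim(k\alpha+js)L+(k\beta+jq)D,$$
and this extends to $X$ by Theorem \ref{thm:lift}.

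We now show by induction on $i$ that $R^{(i)}$ vanishes in negative degrees and that $R\to R^{(i)}$ is surjective. Assume this for $i-1$. An element of negative degree of $R^{(i)}$ is then divisible by all powers of $t_i$, so it is zero. Also, $R^{(i)}$ is the sum of the image of $R$ and of $t_iR^{(i)}$, and surjectivity follows by induction on the degree.

Thus $t_n,\dots,t_3$ is a regular sequence in $R$ with quotient $\bar R$. Lift the generators of $\bar R$ to $R$. By the graded Nakayama lemma, the resulting map $P[t_3,\dots,t_n]\to R$ is surjective; let $I$ be its kernel. Since the sequence is regular, $I/(t_3,\dots,t_n)I$ is the kernel of $P\to\bar R$. A second application of Nakayama's lemma gives (1).

The function field of $\Proj R$ is contained in $\C(X)$, which is already generated by ratios of elements of $H^0(X,L)\subseteq R_q$. This gives (2). If (3) failed, $W$ would be a cone over the image of $S$ by $|qh|$, and $V$ would be a scroll.
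\end{proof}

There are now three cases: $q=1$; $q=e=2$; and $q\geq2$, $e\geq3$.

\subsection{The case $q=1$} We use the classification of Fujita and Iskovskikh (\cite[(8.11)]{Fu}, \cite[Thm.~3.3.1]{IP}). A smooth non--degenerate variety of dimension at least $3$, degree $d\geq3$ and codimension $d-2$, with curve sections of genus $1$, is a cubic, a complete intersection of two quadrics, $\mathbb G(1,4)$ or a linear section of it, $\p^2\times\p^2$, or one of the threefolds (v4)--(v7). In particular $d\leq8$, and the variety is rational if $d\geq4$.

\begin{proposition}\label{prop:q1} If $q=1$, then $V$ is rational, or it is a smooth cubic hypersurface of dimension at least $3$ or a cone over one. If $n=3$, then $W$ is a quadric or is of type {\rm (v)}.
\end{proposition}

\begin{proof} By \eqref{eq:q} all weights are $1$. So $W=\Proj R$, and $\bar S$ is a linear section of $W$. If $s\geq2$, then $W$ is a quadric. Let $s=1$. Then $W$ has degree $d\geq3$, codimension $d-2$ and curve sections of genus $1$. Write $W$ as a cone, possibly with empty vertex, over a variety $W_0$ which is not a cone. Since $V$ is not a scroll, $\dim W_0\geq3$.

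If $W_0$ is smooth we apply the classification just recalled. Note that $V=W$ if $d=3$, because $r\geq n+1$.

If $W_0$ has a point $p$ of multiplicity $m\geq2$, we project from it, as in \cite[\S5.3]{CiFo}. The projection is generically finite, say of degree $\delta$, onto a non--degenerate variety $W_1$ of codimension $d-3$. So
$$d-m=\delta\deg W_1\geq\delta(d-2).$$
Hence $m=2$, $\delta=1$ and $W_1$ has minimal degree. In particular $W$ is rational.

It remains to exclude that $W$ is a singular threefold with $d=9$. In that case the hyperplane section $\bar S$ is the $3$--Veronese image of $\p^2$. It is smooth, so its hyperplane does not contain $p$, and $\bar S$ is projectively equivalent to a surface in $W_1$. But $W_1$ is a rational normal scroll, hence the union of a pencil of planes, so $\bar S$ would contain a plane curve. This is impossible, because any four points of $\bar S$ are linearly independent.
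\end{proof}

\subsection{The case $q=e=2$}

\begin{proposition}\label{prop:q2} If $q=e=2$, then $V$ is rational. If $n=3$, then $W$ is of type {\rm (v7)} or {\rm (vii)}.
\end{proposition}

\begin{proof} Each equation is the sum of a quadric of $P$ and of a linear form in the $t_i$. Let $\rho\geq1$ be the dimension of the span of these linear forms. After a linear change of the $t_i$, we can eliminate $\rho$ of them. Then $R$ is a polynomial ring in the remaining ones over the coordinate ring of a non--degenerate variety $T\subseteq\Proj P$, and $\bar S$ is the complete intersection of $T$ with $\rho$ quadrics. Therefore
$$2^\rho\deg T=\deg\bar S\leq\codim\bar S+2=\codim T+\rho+2\leq\deg T+\rho+1 .$$
So $\deg T\leq2$, and $\Proj R$ is rational. If $n=3$, then $\Proj R=T$ is $\p^3$ or a quadric of $\p^4$, and $W$ is its $2$--Veronese image.
\end{proof}

\subsection{The case $q\geq2$, $e\geq3$}\label{ssec:hyp}

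\begin{proposition}\label{prop:hyp} If $q\geq2$ and $e\geq3$, then $V$ is rational. If $n=3$, then $W$ is a birational linear projection of the threefold {\rm (vi)}, {\rm (viii)} or {\rm (x)}, according as $e=3$, $4$ or $6$.
\end{proposition}

\begin{proof} The ideal $I$ is generated by one form $\Phi$, and $2q\geq e$ by \eqref{eq:q} and the hypothesis. We claim that, in suitable coordinates and for one of the variables $t=t_i$,
\begin{equation}\label{eq:lin}
\Phi=f+tg,\qquad g\neq0,
\end{equation}
where $f$ and $g$ lie in the polynomial ring $P'$ in the other $n+1$ variables.

If $2q>e$, this is clear from Proposition \ref{prop:ring}(3). If $2q=e$, the last variable $u$ of $P$ has weight $q$. Completing the square, we may assume that $u$ occurs in $\Phi$ only through the term $u^2$. Some $t=t_i$ still occurs, so $\Phi=u^2+\gamma t^2+tg_0+f_0$, where $\gamma\in\C$, the forms $f_0,g_0$ involve neither $u$ nor $t$, and $(\gamma,g_0)\neq(0,0)$. If $\gamma=0$ we are done. Otherwise rescale $t$ so that $\gamma=-1$, and substitute $u+t$ for $u$. This gives \eqref{eq:lin} with $g=2u+g_0$.

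By \eqref{eq:lin} we have $P'\subseteq R$ and $t=-f/g$. So $\Proj R$ is birational to the weighted projective space $\Proj P'$, which is rational. Moreover $R_q=P'_q+\C t$, and therefore
$$gR_q\subseteq P'_e .$$
Hence $W$ is a birational linear projection of the image of $\Proj P'$ by the forms of degree $e$.

Let $n=3$, so that $P'$ has the same weights as $P$. For $e=3$ this image is (vi). For $e=4$, the forms of degree $2$ embed $\p(1,1,1,2)$ as the cone over the Veronese surface, and their products span $P_4$. So the image is (viii).

For $e=6$, let $x_0,x_1,y,z$ be the variables, of weights $1,1,2,3$. The forms
$$x_0^3,\ x_0^2x_1,\ x_0x_1^2,\ x_1^3,\quad x_0y,\ x_1y,\quad z$$
map $\p(1,1,2,3)$ birationally onto the cone in $\p^6$ over $S_{1,3}$, whose generating planes correspond to the values of $x_0:x_1$. The cubics of $\p^6$ pull back to the elements of $P_9$ of ordinary degree at most $3$ in $y,z$. Such a cubic contains the three planes given by a square--free cubic form $\theta(x_0,x_1)$ if and only if its pull--back is divisible by $\theta$. Every element of $P_6$ has ordinary degree at most $3$ in $y,z$, so these pull--backs form exactly $\theta P_6$. Thus the image is (x). Here $\dim P_6=23$, and the degree is $6^3/6=36$.
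\end{proof}

The next two remarks are not needed for the proofs.

\begin{remark}\label{rem:ixxi} If $n=3$ and $2q=e$, then $W$ itself is of type (ix) or (xi). For $e=4$, the forms of degree $2$ embed $\p(1,1,1,2,2)$ as the cone with vertex a line over the Veronese surface. The form $\Phi$ becomes a quadric, which does not contain the vertex because of the term $u^2$. For $e=6$, the forms of degree $3$ map $\p(1,1,2,3,3)$ onto the cone with vertex a line over $S_{1,3}$. As above, $\theta\Phi$ becomes a cubic, which contains $W$ and three generators. It cuts out nothing else, since $\deg W=q^2d=9=12-3$.
\end{remark}

\begin{remark}\label{rem:sing} The values $(d,q)=(3,2),(2,3),(1,4),(1,5)$, which are discarded in \cite[\S5]{CiFo}, do occur: see the list of \cite{CF}, reproduced in \cite[Table 1]{KNS}. They are covered by Proposition \ref{prop:hyp}.

The first of them shows that internal projections from singular points are necessary. Let $V\subset\p^{10}$ be the hypersurface $f+tx_0=0$ of $\p(1,1,1,1,2)$, with $f(x_0,\dots,x_3)$ a general cubic, embedded by the forms of degree $2$. It has degree $12$, and its general hyperplane section is isomorphic to a cubic surface. Its class group is generated by the sextic surface $x_0=0$, whose complement is $\mathbb A^3$. So $V$ contains no surface of degree less than $6$. In particular it contains no plane, and thus it is not a birational projection from a smooth point. Off the unique singular point, which has multiplicity $4$, the bundle $\O_V(1)$ is a square. So all lines of $V$ pass through that point, and $V$, not being a cone, is not a scroll. Hence $V$ is not itself a member of the list of Theorem \ref{thm:main1}.
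\end{remark}

\section{Proof of Theorems \ref{thm:main1} and \ref{thm:main2}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main2}] If $V$ is a scroll, the assertions were noted in \S\ref{sec:basic}. Otherwise we apply Lemma \ref{lem:surf}. In the fibred case we conclude by Proposition \ref{prop:fib}, since $\Gamma$ is rational if and only if $F$ is. In the del Pezzo case $F$ is rational, and we conclude by Propositions \ref{prop:q1}, \ref{prop:q2} and \ref{prop:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}] If $V$ is a scroll, it is of type (iv). Assume it is not. In the fibred case $\Gamma\cong\p^1$, and by Proposition \ref{prop:fib} the threefold $V$ is of type (ii) or (iii), or it is swept out by a rational pencil of planes. In the last event linear normality makes it a rational normal scroll, of type (i).

In the del Pezzo case, Propositions \ref{prop:ring}--\ref{prop:hyp} show that $V$ is a birational linear projection of a quadric or of a threefold of type (v), (vi), (vii), (viii) or (x). By Lemma \ref{lem:proj} the projection is trivial or internal.

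By Theorem \ref{thm:main2}, $V$ is rational unless it is a smooth cubic threefold, and such a threefold is unirational and not rational by \cite{CG}.
\end{proof}

\end{document}
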